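\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FP}{{\rm FP}_2}

\begin{document}

\title{On the fundamental group of forward tame ends of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} An end of a manifold is forward tame if some neighbourhood of it can be pushed properly to infinity, and reverse tame if its neighbourhoods can be pulled into compact sets. It is known that the first condition implies the second one provided that the fundamental group of the end is finitely presented. We show that this proviso cannot be removed: in every dimension $n \geq 5$ the fundamental groups of forward tame ends are exactly the groups of type $\FP$. For $n \geq 6$ the implication also fails for contractible manifolds and for infinite cyclic coverings of closed manifolds.
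\end{abstract}

\maketitle

\section{Introduction}

Tame ends were introduced by Siebenmann \cite{siebenmann} in order to recognize the interiors of compact manifolds. His definition has two parts: the fundamental groups of the neighbourhoods of the end must form a stable inverse sequence, and the neighbourhoods themselves must be finitely dominated. The second requirement says that the end can be pulled inwards, and it is now called \emph{reverse} (or inward) tameness.

In his work on stratified spaces Quinn \cite{quinn} took the opposite motion as the basic one, asking that a neighbourhood of a stratum can be deformed into it without touching it until the last moment. For an isolated singular point this means that the corresponding end of the complement can be pushed properly to infinity, a property called \emph{forward} tameness. For general polyhedra the two notions are independent, but for manifolds they are linked by Poincar\'e duality. The outcome of the work of Quinn and of Hughes and Ranicki \cite[Chapters 7--10]{hr} is the following:

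\begin{theorem} \label{teo:known} A forward tame end of a manifold is reverse tame if its fundamental group is finitely presented. A reverse tame end of a manifold is forward tame if its fundamental group is stable.
\end{theorem}

The hypothesis in the second assertion is known to be necessary. The manifolds of Davis \cite{davis} are reverse tame but not stable, and Guilbault \cite{guilbault} has developed a theory for ends of this kind. The hypothesis in the first assertion is more elusive. Forward tameness already forces the fundamental group of the end to be stable and finitely generated, and duality supplies all the homological finiteness that a reverse tame end would have. Whether it also forces finite presentability, so that \emph{every} forward tame end of a manifold is tame in the sense of Siebenmann, has to our knowledge remained undecided. In the theory of manifold stratified spaces the required finiteness is imposed as a separate axiom \cite{htww}.

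In this paper we answer the question in the negative. More precisely, we (i) determine all the groups that occur at forward tame ends in dimensions $n \geq 5$ (Theorem \ref{teo:main}), (ii) do the same for contractible manifolds of dimension $n \geq 6$ (Theorem \ref{teo:contractible}), and (iii) show that even a periodic end can be forward tame without being reverse tame (Theorem \ref{teo:periodic}).

All this rests on the discovery by Bestvina and Brady \cite{bb} that the homological and homotopical finiteness properties of groups differ. The closest earlier application to manifolds that we know of is due to Damian \cite{damian}, who used their groups to produce closed manifolds with vanishing Novikov homology that do not fibre over the circle. The Bestvina--Brady construction treats both ends of the cyclic covering alike, and neither of them is stable. For Theorem \ref{teo:periodic} we need an asymmetric version of it.

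Section \ref{sec:statements} contains the definitions and the statements, and Section \ref{sec:ideas} explains the constructions informally. In Section \ref{sec:criterion} we reduce forward tameness to a homological condition. The three theorems are then proved in Sections \ref{sec:main}, \ref{sec:contractible} and \ref{sec:periodic}. The facts from group theory that we quote are collected in Appendix \ref{ap:groups}.

\section{Statement of results} \label{sec:statements}

Manifolds are smooth and connected, with compact (possibly empty) boundary. A \emph{clean neighbourhood} of an end $\varepsilon$ of a manifold $W$ is a connected submanifold of codimension zero, closed as a subset, which has compact boundary and has $\varepsilon$ as its only end. We only consider isolated ends, which are those having clean neighbourhoods. A \emph{basis} of $\varepsilon$ is a decreasing cofinal sequence $N_0 \supseteq N_1 \supseteq \ldots$ of connected neighbourhoods of $\varepsilon$, each of them either open or clean.

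The end $\varepsilon$ is \emph{forward tame} if there exist a clean neighbourhood $V$ and a proper map $q : V \times [0,\infty) \longrightarrow W$ such that $q(x,0) = x$. It is \emph{reverse tame} if every clean neighbourhood can be deformed within itself into a compact set or, equivalently, is finitely dominated.

The \emph{fundamental group} $\pi_1(\varepsilon)$ is the inverse limit of the groups $\pi_1(N_k)$, with basepoints along a proper ray. When $\varepsilon$ is forward tame this sequence is \emph{stable} \cite[Chapter 7]{hr}: after passing to a subsequence, the bonding maps restrict to isomorphisms between the images of $\pi_1(N_{k+1}) \longrightarrow \pi_1(N_k)$ for successive $k$. These images are then isomorphic to $\pi_1(\varepsilon)$. Finitely dominated spaces have finitely presented fundamental groups, and retracts of finitely presented groups are finitely presented. Hence:

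\begin{remark} \label{rem:retract} If $\varepsilon$ is forward tame, then $\pi_1(\varepsilon)$ is a retract of $\pi_1(N)$ for some clean neighbourhood $N$. If $\varepsilon$ is also reverse tame, then $\pi_1(\varepsilon)$ is finitely presented.
\end{remark}

A group is of \emph{type $\FP$} if it is the quotient of a finitely presented group by a perfect normal subgroup. Our main result is the following.

\begin{theorem} \label{teo:main} The fundamental group of a forward tame end of a manifold is of type $\FP$. Conversely, for every group $G$ of type $\FP$ and every $n \geq 5$ there exists an open $n$--manifold with a single end, which is forward tame and has fundamental group $G$.
\end{theorem}

\begin{corollary} \label{cor:dimensions} For every $n \geq 5$ there exist forward tame ends of $n$--manifolds that are not reverse tame. For $n \leq 3$ there are none.
\end{corollary}
\begin{proof} For $n \geq 5$ apply Theorem \ref{teo:main} and Remark \ref{rem:retract} to a group of type $\FP$ that is not finitely presented \cite{bb}. For $n \leq 3$ the group $\pi_1(\varepsilon)$ is a finitely generated subgroup of the fundamental group of an $n$--manifold, so it is finitely presented (by Scott's theorem \cite{scott} when $n = 3$) and Theorem \ref{teo:known} applies.
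\end{proof}

We do not know what happens when $n = 4$.

The phenomenon is not caused by the manifold having a complicated homotopy type:

\begin{theorem} \label{teo:contractible} Let $n \geq 6$. A group $G$ is the fundamental group of the end of a contractible open $n$--manifold whose end is forward tame if, and only if, $G$ is of type $\FP$ and $H_1(G;\Z) = H_2(G;\Z) = 0$.
\end{theorem}

\begin{corollary} \label{cor:continuum} For every $n \geq 6$ there exist $2^{\aleph_0}$ contractible open $n$--manifolds whose ends are forward tame, are not reverse tame, and have pairwise nonisomorphic fundamental groups.
\end{corollary}

The one point compactifications of these manifolds are homotopically stratified spaces with two manifold strata, one of them a point. The homotopy link of that point has fundamental group $\pi_1(\varepsilon)$ \cite[Chapter 7]{hr}, so it is not finitely dominated. Thus the finiteness axiom of \cite{htww} does not follow from the remaining ones.

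One might still hope that the implication holds for ends built by repeating a single compact piece. It does not:

\begin{theorem} \label{teo:periodic} For every $n \geq 6$ there exists a closed $n$--manifold $M$ with an infinite cyclic covering $\overline{M}$ one of whose ends is forward tame but not reverse tame.
\end{theorem}

\section{The ideas behind the proofs} \label{sec:ideas}

This section is heuristic, and nothing in it is used later.

\subsection{Iterating the plus construction} Suppose $G_0 \longrightarrow G_1 \longrightarrow \ldots$ are epimorphisms between finitely presented groups with nontrivial perfect kernels, and let $G$ be their direct limit. Start with a closed high dimensional manifold $\Sigma_0$ with fundamental group $G_0$. The plus construction gives a cobordism from $\Sigma_0$ to a manifold $\Sigma_1$ with fundamental group $G_1$, and this cobordism deformation retracts onto $\Sigma_1$. Stacking such cobordisms one obtains an end that can be pushed outwards one piece at a time. Each of its standard neighbourhoods contains all the later relations, so its fundamental group is $G$. The inverse sequence of the neighbourhoods is constant although the direct sequence of their boundaries never stabilizes.

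\subsection{The general case} For an arbitrary group $G = G_0/K$ of type $\FP$ there is no reason why $K$ should be exhausted by perfect subgroups that are finitely normally generated. Killing an element of $K$ creates a homology class which is carried by a surface but perhaps not by a sphere. We fill this surface with a solid handlebody. This removes the class, at the price of creating new ones, which are dealt with at the next step. The process never ends, but each class lives for only one step. The obstructions to pushing the end outwards therefore form an inverse sequence whose bonding maps are zero, and that turns out to be enough.

\subsection{The periodic case} Here we look for a group with a Morse function whose ascending links are contractible and whose descending links are acyclic but not simply connected. The first property makes one end of the cyclic covering stable, acyclicity takes care of the homology, and the fundamental group of the descending links is the source of infinitely many relations. The delicate point is to check that these relations are really needed, and for this we use representations into $SU(2)$.

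\section{A criterion for forward tameness} \label{sec:criterion}

{\bf Notation.} In this section $\varepsilon$ is an end of an $n$--manifold $W$, which may have other ends, and $G = \pi_1(W)$. Homology is taken with local coefficients in $\Z G$.

\begin{proposition} \label{prop:criterion} Suppose that $\varepsilon$ has a basis $(N_k)$ such that:
\begin{enumerate}
	\item[({\it a}\/)] each inclusion $N_k \subseteq W$ induces an isomorphism of fundamental groups,
	\item[({\it b}\/)] for every $k$ there exists $l > k$ such that $H_*(W,N_l) \longrightarrow H_*(W,N_k)$ is zero.
\end{enumerate}
Then $\varepsilon$ is forward tame and $\pi_1(\varepsilon) \cong G$.
\end{proposition}

We need a uniform version of the relative Hurewicz theorem of shape theory \cite{ms}, and we include the standard argument. All spaces in it are subsets of $W$ as above, possibly with cells attached. Call a pair $(X,A)$ together with a map $X \longrightarrow W$ \emph{admissible} if $X$ and $A$ are path connected and both of them are mapped to $W$ by isomorphisms on $\pi_1$. Maps of admissible pairs are required to commute with the maps to $W$. Such a map is \emph{null} if it induces zero in homology.

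\begin{lemma} \label{lem:hurewicz} For every $d \geq 1$ there exists $r(d)$ such that any composition of $r(d)$ null maps factors through a $d$--connected admissible pair.
\end{lemma}
\begin{proof} Admissible pairs are $1$--connected, so we may take $r(1) = 1$. We check that $r(d+1) = 2r(d)+1$ works. A composition of that many null maps factors through a null map $u : (X,A) \longrightarrow (X',A')$ between $d$--connected admissible pairs. The Hurewicz theorem, applied in the universal coverings, identifies $\pi_{d+1}$ with $H_{d+1}$ for both pairs. Hence $u$ is zero on $\pi_{d+1}$.

For each element of $\pi_{d+1}(X,A)$, attach a $(d+2)$--ball to $X$ along the lower hemisphere of its boundary by means of a representative of that element, and add the upper hemisphere to $A$. Call the result $(X^+,A^+)$. Then $u$ extends over $(X^+,A^+)$. The inclusion $X \subseteq X^+$ is a homotopy equivalence and $\pi_1(A) \longrightarrow \pi_1(A^+)$ is onto, so the new pair is admissible. The homology of $(A^+,A)$ is concentrated in degree $d+1$ and maps onto $H_{d+1}(X^+,A)$. Thus $H_j(X^+,A^+) = 0$ for $j \leq d+1$, and $(X^+,A^+)$ is $(d+1)$--connected.
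\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}] The assertion about $\pi_1(\varepsilon)$ follows from ({\it a}\/). Passing to a subsequence we may assume that ({\it b}\/) holds with $l = k+1$, and that there are clean neighbourhoods $V_k$ with $N_{k+1} \subseteq {\rm int}\ V_k$ and $V_k \subseteq N_k$.

For $k \leq l$ the pair $(N_k,N_l)$ is admissible and there is a natural exact sequence \[H_{j+1}(W,N_k) \longrightarrow H_j(N_k,N_l) \longrightarrow H_j(W,N_l).\] An element of $H_j(N_{k+2},N_{l+2})$ vanishes in $H_j(W,N_{l+1})$, so its image in $H_j(N_{k+1},N_{l+1})$ comes from $H_{j+1}(W,N_{k+1})$ and therefore vanishes in $H_j(N_k,N_l)$. That is, the inclusion $(N_{k+2},N_{l+2}) \subseteq (N_k,N_l)$ is null. Setting $c := 2r(n)$, Lemma \ref{lem:hurewicz} shows that $(N_{k+c},N_{l+c}) \subseteq (N_k,N_l)$ factors through an $n$--connected pair.

Take $l = k+c+2$. Since $(V_{k+c},V_{l+c})$ is a relative CW complex of dimension $\leq n$, we obtain a homotopy \[h^k_s : V_{k+c} \longrightarrow N_k \qquad (0 \leq s \leq 1)\] which starts at the inclusion, is stationary on $V_{k+2c+2}$, and ends with a map into $N_{k+c+2} \subseteq V_{k+c+1}$. Define $q : V_c \times [0,\infty) \longrightarrow W$ by \[q(x,k+s) := h^k_s \, h^{k-1}_1 \cdots h^0_1(x).\] For every $m$ we have $q(x,t) \in N_m$ if $t \geq m$, and $q(x,t) = x \in N_m$ if $t \leq m$ and $x \in V_{m+2c+2}$. So the preimage of a compact set disjoint from $N_m$ is contained in the compact set $\overline{V_c \setminus V_{m+2c+2}} \times [0,m]$. Hence $q$ is proper.
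\end{proof}

\section{Proof of Theorem \ref{teo:main}} \label{sec:main}

We begin with the necessary condition. The argument is the duality that underlies Theorem \ref{teo:known}.

\begin{proposition} \label{prop:necessary} If $\varepsilon$ is a forward tame end of an $n$--manifold, then $\pi_1(\varepsilon)$ is of type $\FP$.
\end{proposition}
\begin{proof} Type $\FP$ passes to retracts, so by Remark \ref{rem:retract} it suffices to prove that $\pi := \pi_1(N)$ is of type $\FP$ for every clean neighbourhood $N$. Let $(N_k)$ be a basis of clean neighbourhoods in ${\rm int}\ N$, each in the interior of the previous one. Set $C_k := \overline{N \setminus N_k}$ and triangulate $N$ so that the $C_k$ are subcomplexes. By excision and duality \[H_j(N,C_k;\Z\pi) \cong H_c^{n-j}(N_k;\Z\pi^w),\] where $w$ indicates twisting by the orientation character. Under these isomorphisms the maps induced by $C_k \subseteq C_l$ correspond to restriction from $N_k$ to $N_l$.

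Let $q : V \times [0,\infty) \longrightarrow W$ be as in the definition of forward tameness and fix $k$. Since $q^{-1}(\partial N_k)$ is compact, for large $l$ the connected set $q(N_l \times [0,\infty))$ misses $\partial N_k$ and is therefore contained in $N_k$. Thus the inclusion $N_l \subseteq N_k$ factors properly through $N_l \times [0,\infty)$, whose compactly supported cohomology vanishes for any local coefficients. It follows that $H_*(N,C_k;\Z\pi) \longrightarrow H_*(N,C_l;\Z\pi)$ is zero.

Let $\widetilde{C}_k$ be the preimage of $C_k$ in the universal covering of $N$. For $j = 0,1$ the reduced homology of $\widetilde{C}_k$ in degree $j$ is a natural quotient of $H_{j+1}(N,C_k;\Z\pi)$, so it vanishes in $\widetilde{C}_l$. By Brown's criterion (see Appendix \ref{ap:groups}), $\pi$ is of type $\FP$.
\end{proof}

The converse will follow from a slightly more precise statement, which we shall use again in Section \ref{sec:contractible}.

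\begin{proposition} \label{prop:construction} Let $\Sigma_0$ be a closed spin manifold of dimension $n-1 \geq 4$ and let $\pi_1(\Sigma_0) \longrightarrow G$ be an epimorphism with perfect kernel. There exists an $n$--manifold $W$ with boundary $\Sigma_0$ and a single end, which is forward tame and has fundamental group $G$. Moreover, $\pi_1(\Sigma_0) \longrightarrow \pi_1(W)$ is onto and $H_*(W,\Sigma_0;\Z) = 0$.
\end{proposition}
\begin{proof} Unless otherwise stated, homology and cohomology have coefficients in $\Z G$. The kernel being perfect means that $H_1(\Sigma_0) = 0$. By a \emph{$G$--surface} we mean a closed, connected, oriented, immersed surface whose fundamental group maps trivially to $G$, together with a lift to the $G$--covering. It defines a class in $H_2$.

We construct compact spin cobordisms $W_1 \subseteq W_2 \subseteq \ldots$, where $W_k$ goes from $\Sigma_0$ to a manifold $\Sigma_k$, starting with $W_1 = \Sigma_0 \times [0,1]$. They will have the following properties:
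\begin{enumerate}
	\item[({\it i}\/)] $W_{k+1}$ is obtained from $W_k$ by attaching a collar and handles of index $2$ and $3$, and the homomorphism to $G$ extends over $\pi_1(W_{k+1})$.
	\item[({\it ii}\/)] $H_j(W_k,\Sigma_0) = 0$ for $j \neq 2$, and $H_2(W_k,\Sigma_0)$ is finitely generated and free.
	\item[({\it iii}\/)] $H_2(W_k,\Sigma_0) \longrightarrow H_2(W_{k+1},\Sigma_0)$ is zero.
	\item[({\it iv}\/)] Some basis of $H_2(W_k,\Sigma_0)$ is represented by disjoint embedded $G$--surfaces in $\Sigma_k$ with trivial normal bundles.
\end{enumerate}

Let us record two consequences. The handles in ({\it i}\/) and their duals all have index $\geq 2$, because $n \geq 5$. So the $\Sigma_k$ are connected, and the fundamental group of the region between $\Sigma_k$ and $\Sigma_m$ is generated by that of either boundary component. Also, by ({\it ii}\/) the chain complex of $(W_k,\Sigma_0)$ is chain equivalent to its homology, so \begin{equation} \label{eq:cohomology} H^2(W_k,\Sigma_0) = {\rm Hom}_{\Z G}(H_2(W_k,\Sigma_0),\Z G) \quad \text{and} \quad H^j(W_k,\Sigma_0) = 0 \text{ for } j \neq 2. \end{equation}

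Suppose $W_k$ has been constructed, and let $F_1, \ldots, F_r$ be the surfaces in ({\it iv}\/). Let $\gamma_k$ be a loop in $\Sigma_k$ that is trivial in $G$; we shall say later how to choose it. By general position it is embedded and disjoint from the $F_i$. Choose $3$--dimensional handlebodies $J_i$ with $\partial J_i = F_i$. To obtain $W_{k+1}$, add a collar to $W_k$, attach a $2$--handle along $\gamma_k$, and attach $J_i \times D^{n-3}$ along a tubular neighbourhood $F_i \times D^{n-3}$ for each $i$.

The framings can be chosen so that the spin structure extends. This is standard for the $2$--handle. For $F_i$, twisting the trivialization by maps $F_i \longrightarrow SO(2) \subseteq SO(n-3)$ changes the induced spin structure by arbitrary elements of $H^1(F_i;\Z_2)$, so we can arrange that it extends over $J_i$. Since $J_i$ is built on its boundary with $2$--handles and one $3$--handle, and since $\gamma_k$ and $\pi_1(F_i)$ are trivial in $G$, property ({\it i}\/) holds.
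\medskip

{\it Claim 1.} $W_{k+1}$ satisfies ({\it ii}\/) and ({\it iii}\/).

{\it Proof of claim.} The homology of $(W_{k+1},W_k)$ is free and concentrated in degrees $2$ and $3$. A basis in degree $3$ is given by the $J_i$. A basis in degree $2$ is given by disks $D_1, \ldots, D_s$, namely the core of the $2$--handle on $\gamma_k$ and complete systems of meridian disks of the $J_i \times 0$. The boundary map $H_3(W_{k+1},W_k) \longrightarrow H_2(W_k,\Sigma_0)$ sends $J_i$ to $F_i$, so it is an isomorphism. The exact sequence of the triple now gives ({\it iii}\/), and shows that the homology of $(W_{k+1},\Sigma_0)$ is concentrated in degree $2$ and is mapped isomorphically onto $H_2(W_{k+1},W_k)$. $_{\blacksquare}$
\medskip

{\it Claim 2.} $W_{k+1}$ satisfies ({\it iv}\/).

{\it Proof of claim.} Both maps in \[H_2(\Sigma_{k+1}) \longrightarrow H_2(W_{k+1}) \longrightarrow H_2(W_{k+1},\Sigma_0)\] are onto. For the second one this is because $H_1(\Sigma_0) = 0$, and for the first one because $H_2(W_{k+1},\Sigma_{k+1}) \cong H^{n-2}(W_{k+1},\Sigma_0) = 0$ by \eqref{eq:cohomology}. The $G$--covering of $\Sigma_{k+1}$ is connected, so the basis corresponding to $D_1, \ldots, D_s$ is represented by $G$--surfaces $F'_1, \ldots, F'_s$ in general position in $\Sigma_{k+1}$.

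If $n \geq 6$ these are embedded and disjoint. Their normal bundles are oriented, have rank $\geq 3$ and have $w_2 = 0$ because $\Sigma_{k+1}$ is spin. Hence they are trivial.

Now let $n = 5$. We associate to each $D_j$ a $3$--manifold $R_j \subseteq W_{k+1}$. If $D_j$ is the core of the $2$--handle, $R_j$ is its cocore. For the meridian disks of $J_i$ choose disjoint simple closed curves $b_j \subseteq {\rm int}\ J_i$ geometrically dual to them, and let $R_j := b_j \times D^2$. The boundaries $T_j := \partial R_j$ are disjoint embedded $G$--surfaces in $\Sigma_{k+1}$ with trivial normal bundles. They vanish in $H_2(W_{k+1})$, so we are free to add $\Z G$--multiples of them to the $F'_i$. Each $R_j$ misses $W_k$, meets $D_j$ transversally in one point and misses the other disks. Therefore, for suitable lifts and orientations, the $\Z G$--valued intersection number of $F'_i$ and $T_j$ is $\delta_{ij}$. We modify the $F'_i$ in three steps.

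First, except for one point when $i = j$, the points of $F'_i \cap T_j$ can be grouped in pairs having opposite signs and the same element of $G$. Join the pairs by disjoint arcs in $T_j$ that avoid the other intersection points, and add a tube to $F'_i$ along each arc. The new surfaces are still $G$--surfaces, in the same classes, and now $F'_i \cap T_j$ consists of exactly $\delta_{ij}$ points.

Second, we remove the double points of $\bigcup F'_i$ one at a time by Norman's trick \cite{norman}. Given one of them, choose a sheet through it, belonging to $F'_i$ say, and an arc in $F'_i$ from it to $F'_i \cap T_i$ that avoids the other double points. Tube the other sheet along this arc to a parallel copy of $T_i$. This creates no new intersections. The surface that has been modified is replaced by its connected sum with a $G$--surface, and its class changes by a multiple of $T_i$.

Third, the $F'_i$ are now embedded and disjoint, and their normal Euler numbers are even because $\Sigma_{k+1}$ is spin. Adding to $F'_i$ a parallel copy of $\pm T_i$ and resolving their single intersection point changes the Euler number by $\pm 2$ and preserves all the other properties. So the Euler numbers can be made zero. $_{\blacksquare}$
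\medskip

It remains to choose the loops $\gamma_m$. The kernel of each $\pi_1(\Sigma_k) \longrightarrow G$ is countable, so by a diagonal enumeration we can arrange that every element of every one of these kernels is attended to at some step $m \geq k$. At that step we push a representative to $\Sigma_m$, through the region between $\Sigma_k$ and $\Sigma_m$, and take the resulting loop as $\gamma_m$.

Let $W := \bigcup_k W_k$ and $N_k := \overline{W \setminus W_k}$. Then $W$ has a single end and $(N_k)$ is a basis of it. In the composition \[\pi_1(\Sigma_k) \longrightarrow \pi_1(N_k) \longrightarrow G,\] which is onto, the first map is onto and kills the kernel of the composition. So the second map is an isomorphism. Since $W$ deformation retracts onto $N_1$, condition ({\it a}\/) of Proposition \ref{prop:criterion} holds. By excision and duality \[H_j(W,N_k) \cong H_j(W_k,\Sigma_k) \cong H^{n-j}(W_k,\Sigma_0),\] and the bonding maps correspond to restriction. They vanish by ({\it iii}\/) and \eqref{eq:cohomology}, so condition ({\it b}\/) holds too. Thus the end is forward tame with fundamental group $G$.

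Finally, $\pi_1(\Sigma_0) \longrightarrow \pi_1(W)$ is onto by ({\it i}\/). By ({\it ii}\/) and ({\it iii}\/) the chain complex of $(W,\Sigma_0)$ over $\Z G$ is acyclic. Being free and bounded it is contractible, so $H_*(W,\Sigma_0;\Z) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}] The first assertion is Proposition \ref{prop:necessary}. For the second one write $G = G_0/K$ with $G_0$ finitely presented and $K$ perfect. Embed a finite $2$--complex with fundamental group $G_0$ in $\R^n$ and let $B$ be a smooth regular neighbourhood of it. The codimension is at least $3$, so $\Sigma_0 := \partial B$ is a connected spin manifold with fundamental group $G_0$. If $W$ is given by Proposition \ref{prop:construction}, then $B \cup_{\Sigma_0} W$ is the required manifold.
\end{proof}

\section{Ends of contractible manifolds} \label{sec:contractible}

Homology has integer coefficients in this section.

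\begin{proof}[Proof of Theorem \ref{teo:contractible}] ($\Rightarrow$) Let $W$ be a contractible open $n$--manifold whose end is forward tame and has fundamental group $G$. We know that $G$ is of type $\FP$. Let $(N_k)$ be a basis of clean neighbourhoods and $C_k := \overline{W \setminus N_k}$. For $j = 1,2$ we have \[H_j(N_k) \cong H_{j+1}(W,N_k) \cong H^{n-j-1}(C_k).\] For large $l$ the inclusion $C_k \subseteq C_l$ is nullhomotopic, so $H_j(N_l) \longrightarrow H_j(N_k)$ is zero. In degrees $j \leq 2$ the homology of a space maps onto that of its fundamental group, so $H_j(\pi_1(N_l)) \longrightarrow H_j(\pi_1(N_k))$ is zero as well. By stability, for large $k$ the identity of $G$ factors through $\pi_1(N_l) \longrightarrow \pi_1(N_k)$. Hence $H_1(G) = H_2(G) = 0$.

($\Leftarrow$) Write $G = G_1/K_1$ with $G_1$ finitely presented and $K_1$ perfect. Since $G$ is perfect, so is $G_1$. Let $G_0$ be the universal central extension of $G_1$. It satisfies $H_1(G_0) = H_2(G_0) = 0$, and it is finitely presented because the central subgroup $\ker(G_0 \longrightarrow G_1) \cong H_2(G_1)$ is finitely generated.

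We claim that $K := \ker(G_0 \longrightarrow G)$ is perfect. Since $K_1$ is perfect, $K$ is generated by $[K,K]$ and elements that are central in $G_0$. Thus $[G_0,K] = [K,K]$, and the exact sequence \[H_2(G) \longrightarrow K/[G_0,K] \longrightarrow H_1(G_0)\] proves the claim.

Kervaire \cite{kervaire} proved that a finitely presented group with $H_1 = H_2 = 0$ is the fundamental group of a smooth homology sphere of any dimension $\geq 5$, and that such a homology sphere bounds a compact contractible manifold after taking its connected sum with a suitable homotopy sphere. So there is a compact contractible $n$--manifold $B$ whose boundary $\Sigma_0$ has fundamental group $G_0$. Clearly $\Sigma_0$ is spin. Let $W$ be given by Proposition \ref{prop:construction}. The last assertion of that proposition shows that $B \cup_{\Sigma_0} W$ is simply connected and acyclic, hence contractible.
\end{proof}

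\begin{proof}[Proof of Corollary \ref{cor:continuum}] There are $2^{\aleph_0}$ groups of type $\FP$ by a theorem of Leary \cite{leary}. Let $A$ be one of them, with generators $a_1, \ldots, a_r$. The free product $A * \langle z \rangle$ is generated by the elements $z, za_1, \ldots, za_r$, which have infinite order. Along each of these, amalgamate a copy of a fixed finitely presented perfect group that has an element of infinite order (for instance, a free product of two nonabelian finite simple groups). The resulting group $A'$ is perfect, is of type $\FP$ and contains $A$. Its universal central extension $A''$ has $H_1 = H_2 = 0$, and it is of type $\FP$ because $H_2(A')$ is finitely generated.

Now $A$ is a finitely generated subgroup of the quotient of $A''$ by a finitely generated central subgroup, so only countably many $A$ can lead to the same $A''$. Thus there are $2^{\aleph_0}$ groups $A''$, of which only countably many are finitely presented. Apply Theorem \ref{teo:contractible} and Remark \ref{rem:retract} to the others.
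\end{proof}

\section{Ends of infinite cyclic coverings} \label{sec:periodic}

We first construct a finite complex and then thicken it to a manifold. Salvetti complexes and the Morse lemma of Bestvina and Brady are reviewed in Appendix \ref{ap:groups}.

Let $\beta$ be the endomorphism of the free group $F = \langle x,y \rangle$ given by \[\beta(x) = x^3(xy)^{-2}, \qquad \beta(y) = y^5(xy)^{-2}.\] Its matrix of exponent sums has determinant $-1$, and $\langle x,y : \beta(x), \beta(y) \rangle$ is a presentation of the binary icosahedral subgroup of $SU(2)$.
\medskip

{\bf Notation.} $L$ is a wedge of two circles and $C$ is the mapping cylinder of a map $L \longrightarrow L$ inducing $\beta$, with domain $L_-$ and target $L_+$. We triangulate $C$ so that $L_-$ and $L_+$ carry the same triangulation. After a barycentric subdivision $C$ is a flag complex and $L_{\pm}$ are disjoint full subcomplexes. We write $S_C$, $S_L$, etc. for the Salvetti complexes.
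\medskip

Let $Z$ be obtained from $S_C$ and $S_L \times [0,1]$ by identifying $S_L \times 0$ with $S_{L_+}$ and $S_L \times 1$ with $S_{L_-}$. It is a $3$--dimensional cube complex with a single vertex. The link of this vertex results from its link in $S_C$ by coning off two full subcomplexes, so it is a flag complex. Hence the universal covering $X$ of $Z$ is ${\rm CAT}(0)$, and in particular contractible.

Adding up the coordinates in each cube, including the one in $[0,1]$, defines a map $Z \longrightarrow \R/\Z$. It induces an epimorphism $\chi$ from $\Gamma := \pi_1(Z)$ onto $\Z$, whose kernel we call $G$, and it lifts to a Morse function $f : X \longrightarrow \R$. Write $X_J := f^{-1}(J)$.

The ascending link of each vertex is $C$ with a cone attached along $L_+$, which is contractible. The descending link is $C$ with a cone attached along $L_-$, which is acyclic because $\beta$ induces an isomorphism in homology. By the Morse lemma, for nonempty closed intervals $J \subseteq J'$:
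\begin{enumerate}
	\item[(M1)] $X_J$ is acyclic and $\pi_1(X_J) \longrightarrow \pi_1(X_{J'})$ is onto,
	\item[(M2)] $X_J$ is contractible if $J = [t,\infty)$.
\end{enumerate}

The proof of the next proposition adapts the use of geodesic retractions onto links in \cite{bb}, and combines it with the degree argument of Gerstenhaber and Rothaus \cite{gr}.

\begin{proposition} \label{prop:notfp} $G$ is not finitely presented.
\end{proposition}
\begin{proof} Let $Y := X_{(-\infty,-1]}$.
\medskip

{\it Claim 1.} If $G$ is finitely presented, then $Y$ is simply connected.

{\it Proof of claim.} $G$ acts freely and cocompactly on the connected complex $X_{\{0\}}$. If $G$ is finitely presented, then $\pi_1(X_{\{0\}})$ is normally generated by the $G$--translates of finitely many loops. These loops bound disks in $X_{(-\infty,m]}$ for some integer $m \geq 0$, and then so do their $G$--translates. By (M1) $X_{(-\infty,m]}$ is simply connected, and $Y$ is a translate of it by an element of $\Gamma$. $_{\blacksquare}$
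\medskip

Let $\Lambda = \bigcup_{i \in \Z} C_i$ be the biinfinite telescope formed by copies $C_i$ of $C$, where the target of $C_i$ is identified with the domain of $C_{i+1}$. Denote this common subcomplex by $L_i$. Then $\Lambda$ is a locally finite flag complex and each $C_i$ is a full subcomplex. Let $\Lambda_- := \bigcup_{i \leq -1} C_i$ and let $e : C_0 \longrightarrow \Lambda/\Lambda_-$ be the inclusion followed by the quotient map.
\medskip

{\it Claim 2.} The map $e$ is nontrivial on $\pi_1$.

{\it Proof of claim.} The group $\pi_1(\Lambda)$ is the direct limit of the groups $\pi_1(L_i) = F$ under $\beta$. Identifying ${\rm Hom}(F,SU(2))$ with $SU(2) \times SU(2)$, the map $\theta \mapsto \theta\beta$ has as its degree the determinant of the matrix of exponent sums, namely $-1$. So it is onto. Let $\theta_0 : \pi_1(L_0) \longrightarrow SU(2)$ be the binary icosahedral representation, which is nontrivial while $\theta_0\beta$ is trivial, and choose inductively $\theta_{i+1}$ with $\theta_{i+1}\beta = \theta_i$. Together these define a representation of $\pi_1(\Lambda)$. It is trivial on $\pi_1(\Lambda_-) = \pi_1(L_{-1})$, so it descends to $\pi_1(\Lambda/\Lambda_-)$, and it is nontrivial on $\pi_1(C_0) = \pi_1(L_0)$. $_{\blacksquare}$
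\medskip

{\it Claim 3.} Up to homotopy, $e$ factors through $Y$.

{\it Proof of claim.} The subspace \[\bigcup_{i \in \Z} \left( S_{C_i} \times \{i\} \right) \cup \left( S_{L_i} \times [i,i+1] \right)\] of $S_{\Lambda} \times \R$ is an infinite cyclic covering of $Z$. Lifting its inclusion to the universal coverings gives a map $(p,\tau) : X \longrightarrow \widetilde{S}_{\Lambda} \times \R$. Choose a vertex $x_0 \in X$ with $f(x_0) = \tau(x_0) = 0$ and let $v := p(x_0)$. Then $f = hp + \tau$, where $h : \widetilde{S}_{\Lambda} \longrightarrow \R$ is the sum of the coordinates, normalized by $h(v) = 0$. Let $\rho : \widetilde{S}_{\Lambda} \setminus \{v\} \longrightarrow \Lambda$ assign to each point the initial direction of the geodesic from $v$ to it, followed by the natural projection of the link of $v$ onto $\Lambda$. This map is continuous because $\widetilde{S}_{\Lambda}$ is ${\rm CAT}(0)$.

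Define $u : Y \longrightarrow \Lambda/\Lambda_-$ by letting $u(z)$ be the class of $\rho p(z)$ if $p(z) \neq v$, and the collapsed point if $p(z) = v$. To check continuity suppose that $z \in Y$ and $p(z) = v$. Then $\tau(z) = f(z) \leq -1$. So $p$ maps every cube of $X$ containing $z$ onto a cube that has $v$ as a vertex and corresponds to a (possibly empty) simplex of $\Lambda_-$. It follows that $u$ is constant near $z$.

Each simplex of $C_0$, with $k$ vertices say, determines a flat $\R^k \subseteq \widetilde{S}_{C_0} \subseteq \widetilde{S}_{\Lambda}$ with origin $v$. In it consider the simplex of points whose coordinates are $\leq 0$ and add up to $-1$. These simplices fit together to form a copy $C'$ of $C_0$, which $\rho$ maps back onto $C_0$ simplex by simplex. Lift $\widetilde{S}_{C_0}$ to $X$ sending $v$ to $x_0$. On this lift $p$ is the inclusion and $\tau = 0$, so the lift of $C'$ lies in $X_{\{-1\}} \subseteq Y$. The restriction of $u$ to it is homotopic to $e$. $_{\blacksquare}$
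\medskip

Claims 2 and 3 show that $Y$ is not simply connected, and Claim 1 finishes the proof.
\end{proof}

To transfer the homological information in (M1) to a manifold we use the Novikov rings $R^+$ and $R^-$. The ring $R^{\pm}$ consists of the formal sums $\sum_{g \in \Gamma} n_g g$ with integer coefficients which, for each $k$, have only finitely many nonzero terms with $\pm\chi(g) < k$. The involution $g \mapsto g^{-1}$ interchanges them.

Triangulate $Z$ so that the integer levels of $f$ are subcomplexes of $X$. Then $R^+ \otimes_{\Z\Gamma} C_*(X)$ is the inverse limit of the complexes $C_*(X,X_{[k,\infty)})$ as $k \to \infty$. These are acyclic by (M1) and the bonding maps are onto, so the limit is acyclic. The same applies to $R^-$, using $X_{(-\infty,-k]}$. Being bounded complexes of free modules, \begin{equation} \label{eq:novikov} R^+ \otimes_{\Z\Gamma} C_*(X) \text{ and } R^- \otimes_{\Z\Gamma} C_*(X) \text{ are contractible.} \end{equation}

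\begin{proof}[Proof of Theorem \ref{teo:periodic}] Since $n+1 \geq 7$ we can embed $Z$ as a subpolyhedron of $\R^{n+1}$. Let $U$ be a smooth regular neighbourhood of it and $M := \partial U$, so that $U$ is the mapping cylinder of a map $r : M \longrightarrow Z$. The codimension of $Z$ exceeds $2$, so $M$ is connected and $\pi_1(M) = \Gamma$. We use bars for the coverings that correspond to $G$ and tildes for universal coverings. The map $f$ descends to a proper map $\overline{f} : \overline{Z} \longrightarrow \R$. Set \[O_k := \overline{f}^{\,-1}(k,\infty) \subseteq \overline{Z}, \qquad N_k := \overline{r}^{\,-1}(O_k) \subseteq \overline{M}.\] We check that $(N_k)$ is a basis of an end $\varepsilon$ of $\overline{M}$ that satisfies the hypotheses of Proposition \ref{prop:criterion}.
\smallskip

({\it a}\/) The preimage of $O_k$ in $X$ is an increasing union of contractible sets by (M2). So $O_k$ is connected and $\pi_1(O_k) \longrightarrow \pi_1(\overline{Z}) = G$ is an isomorphism. The mapping cylinder of $N_k \longrightarrow O_k$ is an open subset of $\overline{U}$ in which $O_k$ has codimension greater than $2$, and the complement of $O_k$ in it is $N_k \times [0,1)$. By general position $N_k$ is connected and $\pi_1(N_k) \longrightarrow \pi_1(O_k)$ is an isomorphism. Hence $(N_k)$ is a basis of one of the two ends of $\overline{M}$, and each $\pi_1(N_k) \longrightarrow \pi_1(\overline{M}) = G$ is an isomorphism.
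\smallskip

({\it b}\/) By Poincar\'e--Lefschetz duality $C_*(\widetilde{U},\widetilde{M})$ is chain equivalent over $\Z\Gamma$ to the dual of $C_{n+1-*}(\widetilde{U})$, made into a complex of left modules by the involution. Therefore $R^+ \otimes C_*(\widetilde{U},\widetilde{M})$ is chain equivalent to the dual of $R^- \otimes C_{n+1-*}(\widetilde{U})$. Since $U \simeq Z$, by \eqref{eq:novikov} both $R^+ \otimes C_*(\widetilde{U})$ and $R^+ \otimes C_*(\widetilde{U},\widetilde{M})$ are contractible. Consequently $R^+ \otimes C_*(\widetilde{M})$ has a chain contraction $\sigma$.

Call the value of $f\widetilde{r}$ the height of a point of $\widetilde{M}$. Let $P_k \subseteq \overline{M}$ be the largest subcomplex contained in $N_k$, for a triangulation lifted from $M$, and let $\widetilde{P}_k$ be its preimage in $\widetilde{M}$. The contraction $\sigma$ is given by finitely many elements of $R^+$, so it lowers heights by a bounded amount: there exists $c > 0$ such that $\sigma$ takes chains supported in $\widetilde{P}_{k+c}$ to (infinite) chains supported in $\widetilde{P}_k$, for every $k$. Let $z$ be a finite chain in $\widetilde{M}$ whose boundary lies in $\widetilde{P}_{k+c}$. In the equality \[z = \partial \sigma z + \sigma \partial z\] the last term is supported in $\widetilde{P}_k$, and $\sigma z$ has only finitely many simplices outside $\widetilde{P}_k$. So $z$ is a boundary in $C_*(\widetilde{M},\widetilde{P}_k)$. That is, \[H_*(\overline{M},P_{k+c};\Z G) \longrightarrow H_*(\overline{M},P_k;\Z G)\] is zero. The sequences $(P_k)$ and $(N_k)$ are cofinal in each other, so condition ({\it b}\/) holds.
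\smallskip

Thus $\varepsilon$ is forward tame and $\pi_1(\varepsilon) \cong G$. By Proposition \ref{prop:notfp} and Remark \ref{rem:retract} it is not reverse tame.
\end{proof}

\section{Appendix: some background on finiteness properties of groups} \label{ap:groups}

{\it\underline{Type $\FP$}}. A group $G$ is of type $\FP$ if the trivial module $\Z$ has a projective resolution over $\Z G$ that is finitely generated in degrees $\leq 2$. This is equivalent to the definition given in Section \ref{sec:statements} \cite[Section VIII.5]{brownbook}, and it implies that $H_2(G;\Z)$ is finitely generated. The class of these groups is closed under retracts, extensions, and amalgamated products over finitely generated subgroups. Bestvina and Brady \cite{bb} showed that it contains groups that are not finitely presented, and Leary \cite{leary} that it contains $2^{\aleph_0}$ isomorphism types.
\medskip

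{\it\underline{Brown's criterion}}. We use the following case of \cite[Theorem 2.2]{brown}. Let a group act freely and cellularly on a simply connected CW complex which is the increasing union of invariant cocompact subcomplexes $X_k$. Suppose that for each $k$ there exists $l$ such that $X_k \subseteq X_l$ induces zero in reduced homology in degrees $0$ and $1$. Then the group is of type $\FP$.
\medskip

{\it\underline{Salvetti complexes}}. A simplicial complex is \emph{flag} if every finite set of pairwise adjacent vertices spans a simplex. The \emph{Salvetti complex} $S_K$ of a finite dimensional flag complex $K$ has one vertex, one oriented circle $\R/\Z$ for each vertex of $K$ and, for each simplex of $K$, the torus which is the product of the corresponding circles. The link of its vertex is the flag complex obtained by doubling every vertex of $K$, and it projects simplicially onto $K$. A finite dimensional cube complex whose links are flag has a ${\rm CAT}(0)$ universal covering \cite[Chapter II.5]{bh}. If $K' \subseteq K$ is a full subcomplex, then $\widetilde{S}_{K'}$ embeds in $\widetilde{S}_K$ as a convex subset.
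\medskip

{\it\underline{The Morse lemma}}. A \emph{Morse function} on a ${\rm CAT}(0)$ cube complex $X$ is a map $f : X \longrightarrow \R$ that is affine on cubes, nonconstant on edges, and takes a closed discrete set of values on the vertices. The \emph{ascending} (respectively \emph{descending}) link of a vertex is the part of its link that comes from the cubes on which $f$ attains its minimum (respectively maximum) at that vertex. If $J \subseteq J'$ are nonempty closed intervals, then $f^{-1}(J')$ is obtained from $f^{-1}(J)$, up to homotopy, by successively coning off the ascending links of the vertices below $J$ and the descending links of the vertices above $J$ \cite[Lemma 2.5 and Corollary 2.6]{bb}. In particular the inclusion is onto on $\pi_1$, a homology isomorphism, or a homotopy equivalence when these links are respectively connected, acyclic, or contractible.

\end{document}
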